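# A short proof of the classification of prime graphs of pseudo-solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Keller, Kissinger, Plotnick, Roma and Yang classified the prime graphs of the finite groups whose composition factors are cyclic or $A_5$. We prove the full classification from textbook facts, without character tables or computer calculation. The hardest step of the earlier proofs is replaced by linear algebra: two operators satisfying quadratic equations have a common invariant line or plane. The classification for solvable groups is proved along the way.

## 1. Introduction

Groups and graphs are finite, and graphs are simple. Let $\Delta(G)$ be the complement of the prime graph of $G$. Its vertices are the primes dividing $|G|$, and distinct primes are adjacent, written $p\sim q$, when $G$ has **no** element of order $pq$. A group is *pseudo-solvable* if each composition factor is cyclic or isomorphic to $A_5$.

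### The theorem

Let $\Xi$ be a graph with three distinct vertices labelled $2,3,5$, and put $X=\{2,3,5\}$. For a vertex $v\notin X$, let $T(v)$ be its set of neighbours in $X$. Call $\Xi$ *admissible* if the following hold.

* **(A1)** $\Xi-X$ is triangle-free.
* **(A2)** $\Xi$ has a proper 3-colouring in which all $v\notin X$ with $T(v)\neq\emptyset$ have the same colour.
* **(A3)** $\Xi$ has one of the following types.

| Type | Edges inside $X$ | Permitted sets $T(v)$ |
|---|---|---|
| I | all three | $\emptyset,\ \{5\}$ |
| II | only $3\sim5$ | $\emptyset,\ \{5\},\ \{2\},\ \{2,5\},\ \{2,3,5\}$ |
| III | only $3\sim5$ | $\emptyset,\ \{5\},\ \{3,5\}$ |

**Theorem.**

**(a)** *If $G$ is pseudo-solvable, then $\Delta(G)$ is 3-colourable. If it contains a triangle, then $30$ divides $|G|$ and $\Delta(G)$ is admissible.*

**(b)** *Every triangle-free 3-colourable graph is isomorphic to $\Delta(G)$ for a solvable group $G$. Every admissible graph is isomorphic to $\Delta(G)$ for a pseudo-solvable group $G$, by an isomorphism preserving the labels $2,3,5$.*

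This is the whole classification of [5]. Indeed, (A1) and (A2) force every triangle to have at least two vertices in $X$. So $X$ is the only triangle in type I, and every triangle contains $3$ and $5$ in types II and III. Conversely, either of these conditions on triangles implies (A1). Thus type I gives exactly the graphs of [5, Theorem 3.6], and the graphs of type II or III with a triangle are exactly those of [5, Theorem 4.11].

The third vertex of a triangle is adjacent to $2$ in type II and is not in type III. Hence the types are mutually exclusive for graphs with a triangle, which gives [5, Theorem 1.4].

### Previous proofs

Gruber, Keller, Lewis, Naughton and Strasser [4] settled the solvable case. Florez et al. [3] began the pseudo-solvable case, and Huang et al. [5] completed it. The proof in [5] uses [3], [4], the Gruenberg–Kegel theorem, the nilpotence of Frobenius kernels, a fixed-point theorem for extensions of $\mathrm{PSL}_2(2^n)$, and GAP calculations of representations. Its hardest step, Lemma 4.5, has its own appendix.

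The shortest earlier proof known to me is that of Keller, Pettigrew, Solotko and Zheng [9, Appendix A]. Using the general theory developed in that paper, they reduce the more than 35 pages of [3] and [5] to less than a third. They also correct a mistake in the proof of Lemma 4.5 of [5]. The corrected proof is a minimal counterexample argument using what they describe as deep results from Aschbacher's *Finite Group Theory*. Renner [13] has since used the finite theorem to treat certain infinite groups.

### What is new

The theorem is known; the contribution is the proof. There are three simplifications.

1. **One subgroup controls the edges leaving $X$.** When $\Delta(G)$ has a triangle, a minimal nonsolvable subgroup is generated by two elements of order 3. If these act without fixed points, all irreducible constituents have dimension 2. The restrictions on edges can then be read off in $\mathrm{SL}_2$. This replaces Lemma 4.5 of [5] and all analysis of extensions of $A_5$.
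2. **The colouring is explicit.** It comes from Sylow subgroups and one Fitting subgroup, without Frobenius digraphs or 2-Frobenius groups.
3. **The modules are explicit.** One construction covers all cases, and $\mathrm{SL}_2(5)\times Z_2$ replaces the double cover of $S_5$.

Several ingredients have precedents. Triangle-freeness for solvable groups is due to Lucido [10]. Lemma 2 below is classical. The use of quadratic equations for fixed-point-free elements of order 3 appears in work of Zhurtov [14] and Mazurov and Churkin [12]; see also [11]. Noncyclic chief factors and the subgroups $D_{10}$ and $A_4$ are used in [3, 5, 9]. The shape of the group in Section 4 comes from [4, 5]; see [8] for a general version. We prove everything we use from these sources.

### Conventions and standard facts

We write $Z_n$ for a cyclic group of order $n$. An element acts *freely* on a module if it fixes no nonzero vector. If a section of $G$ has an element of order $n$, so does $G$. Subgroups of pseudo-solvable groups are pseudo-solvable, since proper subgroups of $A_5$ are solvable.

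Besides elementary group theory and the infinitude of primes congruent to $1$ modulo $n$, we use the following facts from [6, 7].

* **(F1)** If every composition factor of $G$ is a $\sigma$-group or a $\sigma'$-group, then $G$ has a Hall $\sigma$-subgroup.
* **(F2)** The Fitting subgroup of a solvable group contains its centralizer. An odd-order group of automorphisms of a 2-group $P$ acts faithfully on $P/\Phi(P)$.
* **(F3)** A $p$-group with no subgroup $Z_p\times Z_p$ is cyclic or generalized quaternion.
* **(F4)** Let $p,q$ be primes, possibly equal. If every nonidentity element of a group of order $pq$ acts freely on some fixed nonzero finite module, then the group is cyclic (Burnside [1]).
* **(F5)** $\mathrm{SL}_2(5)$ embeds in $\mathrm{SL}_2(r)$ for every prime $r\equiv1\pmod 5$ (Dickson [2]).

## 2. Two lemmas

**Lemma 1.** *Let $H$ be solvable. Then $\Delta(H)$ is triangle-free, and its vertices can be partitioned into independent sets $A,B,C$, possibly empty, with*
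$$C=\{p: H\text{ has a subgroup }Z_p\times Z_p\}.$$

*Proof.* Let $\sigma$ be a set of two or three pairwise adjacent primes. In a Hall $\sigma$-subgroup, take a minimal normal subgroup $V$, say a $p$-group, and a Hall $p'$-subgroup $Q$. Every nonidentity element of $Q$ acts freely on $V$. By (F4), $Q$ contains no $Z_q\times Z_q$ for any prime $q$.

If $\sigma=\{p,q\}$, then $Q$ is a Sylow $q$-subgroup of $H$, so $q\notin C$. Hence $C$ is independent. If $|\sigma|=3$, a minimal normal subgroup of $Q$ has prime order $q$. Its product with a subgroup of $Q$ of order $s$, where $s$ is the third prime, has order $qs$. This product is cyclic by (F4), contradicting $q\sim s$. So there are no triangles.

Let $K$ be a Hall subgroup of $H$ for the primes outside $C$, and let $F$ be its Fitting subgroup. The set $B$ of primes dividing $|F|$ is independent, since $F$ is nilpotent. Let $A$ be the set of remaining primes, and let $P$ be a Hall $A$-subgroup of $K$. By (F2), $P$ acts faithfully on $F$.

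Each Sylow subgroup of $F$ is cyclic or generalized quaternion. On a cyclic one, $P$ induces an abelian group. On a generalized quaternion one, it induces a group of odd order, which embeds in $\mathrm{GL}_2(2)\cong S_3$ by (F2) and so is also abelian. Therefore $P$ is abelian, and $A$ is independent. ∎

**Lemma 2.** *Let $x,y$ be operators on a nonzero finite-dimensional vector space over an algebraically closed field, with $x^2+x+1=y^2+y+1=0$. Then they have a common invariant subspace of dimension 1 or 2.*

*Proof.* Let $u$ be an eigenvector of $x-y$. Then $\operatorname{span}(u,xu)=\operatorname{span}(u,yu)$. The left side is $x$-invariant and the right side is $y$-invariant. ∎

## 3. Proof of part (a)

By Lemma 1 we may assume that $G$ is nonsolvable. Let $R$ be its largest solvable normal subgroup. The socle of $G/R$ is $A_5^k$ for some $k\geq1$, and it has trivial centralizer in $G/R$.

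Fix a chief series of $G$ through $R$. An *$r$-factor* means a factor $N/M$ of this series which is an $r$-group and has $N\le R$. It is an $\mathbb F_rG$-module.

Fix also a minimal nonsolvable subgroup $L\le G$. It is perfect, so **every nontrivial quotient of $L$ maps onto $A_5$ and has order divisible by 60**. In particular:

> **(∗)** If some element of $L$ acts as $-1$ on a nonzero $L$-module of odd characteristic, then $2\not\sim3$ and $2\not\sim5$.

Indeed, the image of $L$ then contains a central involution and elements of orders 3 and 5.

### Step 1. Neighbours of $X$

*Let $r>5$ be a vertex with $T(r)\ne\emptyset$. Then $R$ has a subgroup $Z_r\times Z_r$. Moreover,*
$$2\sim r\quad\Longrightarrow\quad 2\not\sim3\ \text{ and }\ 2\not\sim5. \tag{1}$$

Suppose that $G/R$ has an element $g$ of order $r$, and take a simple factor of the socle. If $g$ normalizes this factor, it centralizes it, since $|\operatorname{Aut}(A_5)|=120$. Otherwise $g$ permutes $r$ factors cyclically and centralizes a diagonal copy of $A_5$. In both cases $T(r)=\emptyset$, a contradiction. So $r\nmid|G/R|$, and there is an $r$-factor $V=N/M$.

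For each $s\in T(r)$, the nontrivial quotient $LM/M$ of $L$ has an element of order $s$. This element acts freely on $V$, because $G/M$ has no element of order $rs$. So the perfect group $L$ acts nontrivially on $V$, and $V$ is not cyclic. By (F3), $R$ contains $Z_r\times Z_r$. An involution acting freely on $V$ acts as $-1$, so (∗) gives (1).

### Step 2. Colouring and triangles

By (F1), $G$ has a Hall $X'$-subgroup $H$. It is pseudo-solvable of order prime to 30, hence solvable. The graph $\Delta(G)-X$ is a subgraph of $\Delta(H)$. By Lemma 1 and Step 1, it is triangle-free and has a proper colouring with classes $A,B,C$ such that
$$T(r)\neq\emptyset\quad\Longrightarrow\quad r\in C.$$

If $X$ is not a triangle, we can colour $X$ using only $A$ and $B$. This gives a colouring of $\Delta(G)$ as in (A2). In particular, (a) holds when $\Delta(G)$ is triangle-free.

**From now on, assume that $\Delta(G)$ has a triangle.** Since $C$ is independent and $\Delta(G)-X$ is triangle-free, the triangle has at least two vertices in $X$. By (1), it is not $\{2,3,r\}$ or $\{2,5,r\}$ with $r>5$. So it contains $3$ and $5$.

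### Step 3. Two generators of order 3

As $G$ has no element of order 15, we have $k=1$. Thus $G/R$ is $A_5$ or $S_5$.

If $3$ divided $|R|$, the preimage of $D_{10}\le A_5$ would be a solvable subgroup whose order is divisible by every prime dividing $|G|$. Its graph would contain our triangle, contrary to Lemma 1. The preimage of $A_4$ shows in the same way that $5\nmid|R|$. Hence the Sylow 3- and 5-subgroups of $G$ have orders 3 and 5.

The image of $L$ in $G/R$ is $A_5$. Its generators $(1\,2\,3)$ and $(3\,4\,5)$ lift to 3-elements $x,y\in L$, which have order 3. Since $\langle x,y\rangle$ is nonsolvable, minimality gives $L=\langle x,y\rangle$.

### Step 4. Neighbours of 3

*Let $r>5$ and $3\sim r$. Then:*

* **(i)** $2\not\sim3$ *and* $2\not\sim5$;
* **(ii)** $5\sim r$;
* **(iii)** *if $2\sim q$ for some prime $q>5$, then $2\sim r$.*

Let $V=N/M$ be any $r$-factor. The images of $x$ and $y$ in $G/M$ have order 3, so they act freely on $V$. Thus $x-1$ and $y-1$ are invertible on $V$, and
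$$x^2+x+1=y^2+y+1=0\quad\text{on }V.$$

Let $U$ be any composition factor of the $L$-module $V\otimes\overline{\mathbb F}_r$. These equations also hold on $U$, so $\dim U\le2$ by Lemma 2. Since $r\ne3$, they also show that $L$ acts nontrivially on $U$. As $L$ is perfect, $\dim U=2$, and the image $L_U$ of $L$ satisfies
$$L_U\le \mathrm{SL}_2(\overline{\mathbb F}_r),\qquad 60\ \text{ divides }\ |L_U|.$$

A matrix of prime order $s\neq r$ in $\mathrm{SL}_2(\overline{\mathbb F}_r)$ has eigenvalues $\zeta,\zeta^{-1}$, where $\zeta$ is a primitive $s$-th root of unity. So it acts freely, and the only involution is $-1$. Now (∗) gives (i).

For (ii) and (iii) we use the following observation.

> **(∗∗)** Let $s\in\{2,5\}$. Suppose that all subgroups of order $s$ in $G$ are conjugate, and that some $g\in L$ of order $s$ acts nontrivially on every $U$ as above. Then $s\sim r$.

Indeed, $g$ acts freely on every $U$, and hence on every $r$-factor. An element of order $r$ lies in $R$ and gives a nonzero vector in some $r$-factor. So it cannot commute with $g$. By conjugacy, it commutes with no element of order $s$.

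*Proof of (ii).* The Sylow 5-subgroups of $G$ have order 5, and $5$ divides every $|L_U|$. So (∗∗) applies to any element of order 5 in $L$.

*Proof of (iii).* Let $P$ be a Sylow 2-subgroup of $G$. The group $RP$ is solvable, and it contains $Z_q\times Z_q$ by Step 1. Since $2\sim q$, Lemma 1 shows that $P$ contains no $Z_2\times Z_2$. So $P$ has a unique involution, and all involutions of $G$ are conjugate.

A Sylow 2-subgroup $Q$ of $L$ maps onto $Z_2\times Z_2$, so it is generalized quaternion by (F3). Let $z$ be its involution. Then $Q/\langle z\rangle$ is dihedral, possibly of order 4, and so is generated by involutions. If $z$ acted trivially on some $U$, the image of $Q$ in $L_U$ would lie in $\{\pm1\}$. This is impossible because $4$ divides $|L_U|$. So (∗∗) applies to $z$.

### Step 5. The three types

Suppose that $X$ is a triangle. By (1) and (i), $T(r)\subseteq\{5\}$ for all vertices $r>5$, so $\Delta(G)$ has type I. Adding $3$ to $A$, $5$ to $B$ and $2$ to $C$ gives a colouring as in (A2).

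Otherwise, (A2) holds by Step 2, and there is a triangle $\{3,5,p\}$ with $p>5$. By (i), the only edge inside $X$ is $3\sim5$.

* If $2$ has a neighbour, then by (ii) and (iii) each $T(r)$ is either $X$ or a subset of $\{2,5\}$. This is type II.
* If $2$ has no neighbour, then by (ii) each $T(r)$ is $\emptyset$, $\{5\}$ or $\{3,5\}$. This is type III.

Condition (A1) was proved in Step 2. ∎

## 4. Proof of part (b)

The *free set* of a module for a group $S$ is the set of primes $p$ dividing $|S|$ such that every element of order $p$ acts freely.

If $\Xi$ is admissible of type I, II or III, put respectively
$$S=A_5,\qquad S=\mathrm{SL}_2(5),\qquad S=\mathrm{SL}_2(5)\times Z_2 .$$
For the assertion about triangle-free 3-colourable graphs, put instead $S=1$ and $X=\emptyset$, so that every $T(v)$ is empty. In all cases $\Delta(S)$ is the subgraph of $\Xi$ induced on $X$.

### Modules for $S$

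*For each prime $r\equiv1\pmod5$, every permitted set $T(v)$ is the free set of a nonzero $\mathbb F_rS$-module.*

The trivial module gives $\emptyset$. Next let $S$ act through $A_5$ on the vectors in $\mathbb F_r^5$ with coordinate sum zero. A permutation with $c$ cycles, counting fixed points, has a fixed space of dimension $c-1$. So this module gives $\{5\}$.

By (F5), $\mathrm{SL}_2(5)$ acts faithfully on $E=\mathbb F_r^2$ with determinant 1. On $\operatorname{Sym}^dE$, an element of prime order $s$ has eigenvalues $\zeta^d,\zeta^{d-2},\dots,\zeta^{-d}$, where $\zeta$ is a primitive $s$-th root of unity. Thus $d=1,3,5$ give $\{2,3,5\}$, $\{2,5\}$ and $\{2\}$ respectively. In type III, the module $E$ with the direct factor $Z_2$ acting trivially gives $\{3,5\}$.

### The first two colours

Partition $\Xi-X$ into independent sets $A,B,C$, with every $v$ such that $T(v)\ne\emptyset$ lying in $C$. Identify these vertices with distinct primes greater than 5. Choose those in $A$ arbitrarily, then those in $B$ congruent to $1$ modulo $\prod_{a\in A}a$, and then those in $C$ congruent to $1$ modulo $5\prod_{p\in A\cup B}p$.

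Write $Z_Y=\prod_{p\in Y}Z_p$ for a set of primes $Y$, and put
$$K=Z_B\rtimes Z_A,$$
where $Z_a$ acts faithfully on $Z_b$ if $a$ and $b$ are adjacent in $\Xi$, and trivially otherwise. The group $Z_b$ is the only subgroup of order $b$, and every subgroup of order $a$ is conjugate to $Z_a$. So $\Delta(K)$ is the subgraph induced on $A\cup B$. Since $\Xi$ has no edges between $X$ and $A\cup B$,
$$\Delta(S\times K)=\Xi-C. \tag{2}$$

### The third colour

Fix $r\in C$, and let $A_r$ and $B_r$ be its sets of neighbours in $A$ and $B$. The subgroups
$$M=Z_{B\setminus B_r},\qquad N=Z_B\rtimes Z_{A_r}$$
are normal in $K$. Since $\Xi-X$ is triangle-free, no edge joins $A_r$ to $B_r$. Hence $N/M\cong Z_{B_r}\times Z_{A_r}$ is cyclic, of order dividing $r-1$.

Choose a homomorphism $\lambda:N\to\mathbb F_r^\times$ with kernel $M$, and let $I_r=\operatorname{Ind}_N^K\lambda$. This module is a direct sum of lines permuted regularly by $K/N$. The group $N$ acts on each line by a conjugate of $\lambda$, and so with kernel $M$. Let $g\in K$ have prime order $p$.

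* If $p\in A_r\cup B_r$, then $g\in N\setminus M$, so $g$ acts freely.
* If $p\in B\setminus B_r$, then $g\in M$, so $g$ acts trivially.
* If $p\in A\setminus A_r$, then $g\notin N$. For $w\neq0$ in one of the lines, $w+gw+\dots+g^{p-1}w$ is a nonzero fixed vector.

So $I_r$ has free set $A_r\cup B_r$.

Take a nonzero $\mathbb F_rS$-module $U_r$ with free set $T(r)$, and form the $(S\times K)$-module $W_r=U_r\otimes I_r$. Its restrictions to $S$ and $K$ are sums of copies of $U_r$ and $I_r$ respectively. Since $|S|$ and $|K|$ are coprime, every element of prime order in $S\times K$ lies in $S$ or in $K$. Thus the free set of $W_r$ is $T(r)\cup A_r\cup B_r$, the set of all neighbours of $r$ in $\Xi$.

### The group

Put
$$W=\prod_{r\in C}W_r,\qquad G=W\rtimes(S\times K).$$
Then $G$ is pseudo-solvable, and it is solvable if $S=1$.

Since $W$ is an abelian normal Hall subgroup, $C$ is independent in $\Delta(G)$, and $\Delta(G)-C=\Delta(G/W)=\Xi-C$ by (2). Finally, let $r\in C$ and let $p\notin C$ be a vertex. All elements of order $r$ lie in $W_r$, and every element of order $p$ is conjugate into $S\times K$ by Sylow's theorem. So $p\sim r$ in $\Delta(G)$ exactly when $p$ lies in the free set of $W_r$, that is, exactly when $p$ and $r$ are adjacent in $\Xi$. Hence $\Delta(G)=\Xi$. ∎
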